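\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,xspace,algorithm,algpseudocode}
\numberwithin{equation}{section}

\newcommand*\ksmt{\texttt{ksmt}\xspace}
\newcommand*\SAT{\textsf{sat}\xspace}
\newcommand*\UNSAT{\textsf{unsat}\xspace}
\newcommand*\None{\textsf{None}\xspace}
\newcommand*\Lin{\mathcal L}
\newcommand*\NLin{\mathcal N}
\newcommand*\R{\mathbb R}
\newcommand*\dev{\operatorname{dev}}
\newcommand*\interp[1]{\llbracket#1\rrbracket}

\title{The \ksmt calculus is $\delta$-complete with an optimal number of linearisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brauße, Korovin, Korovina and Müller proved that $\delta$-\ksmt terminates on bounded constraints over computable real functions. We determine how fast it can terminate. We give a procedure that is $\delta$-complete under the same hypotheses and linearises a constraint of class $C^s$ in $d$ variables only $O(\delta^{-\max\{d/s,\,(d-1)/2\}})$ times. For every $d$ and $s$ this is worst-case optimal, up to a constant factor, among all $\delta$-\ksmt derivations. For Lipschitz functions definable in an o-minimal structure, in particular for analytic functions, we also determine the worst-case size of the whole derivation, resolution inferences included. In $n$ variables it is $\Theta(\delta^{-(n-1)/2})$.
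\end{abstract}

\section{Introduction}

Verification problems often lead to constraints over the reals that involve polynomials and transcendental functions. Satisfiability of such constraints is undecidable. Gao, Avigad and Clarke~\cite{GAC} therefore proposed $\delta$-complete procedures, which either refute a bounded formula or satisfy it up to an error $\delta$. Several solvers work by refining an abstraction of the formula, using linear lemmas~\cite{ksmt19,CGIRS} or, more recently, polynomial ones~\cite{GLM}.

The \ksmt calculus~\cite{ksmt19} answers each non-linear conflict with a linear clause, called a linearisation. Brauße, Korovin, Korovina and Müller~\cite{ksmt21} showed that its extension $\delta$-\ksmt is $\delta$-complete. Their full-box and local linearisations both exclude a box around the conflict, and termination follows by a packing argument. For a Lipschitz function of $d$ variables that argument gives $O(\delta^{-d})$ full-box linearisations. The calculus permits arbitrary polytopes, however, so it is natural to ask how many linearisations are really needed.

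In this paper we answer this question. Throughout, let
\[ \gamma=\gamma(d,s)=\max\{d/s,\ (d-1)/2\}. \]
We prove the following.
\begin{enumerate}
\item $\delta$-\ksmt with \emph{cut linearisations} is $\delta$-complete for all computable functions. Every run linearises a $C^s$ constraint in $d$ variables $O(\delta^{-\gamma})$ times, without knowing $s$ (Theorem~\ref{thm:main}). If a bound on the $C^s$ norm is known, each linearisation needs only a constant number of function values near the conflict (Theorem~\ref{thm:local}).
\item For all $d\geq1$ and $s>0$ there are instances on which \emph{every} terminating derivation has $\Omega(\delta^{-\gamma})$ linearisations. Boxes require $\Omega(\delta^{-(d-1)})$ even for quadratic constraints (Theorem~\ref{thm:lower}). So for $C^4$ functions of $d\geq2$ variables, our worst-case count is the square root of the best one attainable with boxes.
\item For Lipschitz functions definable in an o-minimal structure, the \emph{whole derivation} can be kept to size $O(\delta^{-(n-1)/2})$, where $n$ is the total number of variables. This is also optimal (Theorem~\ref{thm:size}).
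\end{enumerate}
None of the upper bounds assumes convexity or a non-vanishing gradient.

\paragraph{Related work.}
We know of no earlier matching bounds for \ksmt, but both terms of $\gamma$ have precedents. The exponent $(d-1)/2$ governs the approximation of convex bodies by polytopes~\cite{BI,Dudley}. Bachoc, Cesari and Gerchinovitz~\cite{BCG} approximate level sets by a bisection scheme of the kind used here. They obtain the sample complexity $\delta^{-d/s}$ for $s\leq2$, and better rates under structural assumptions such as convexity. For $s\leq2$ our count is the same elementary one. The new part is the range $s>2$, where the zero set may be singular at all scales. Our bound loses no logarithm even at $s=2d/(d-1)$, where the two terms meet. Dyadic cells cut by a hyperplane go back to wedgelets~\cite{Donoho}, and multiscale dyadic partitions are used in~\cite{BPPPSS} to count the deep components of the complement of a zero set. Other borrowed ideas are credited where they occur.

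Sections~\ref{sec:prelim} and~\ref{sec:calculus} fix notation and recall the calculus. Section~\ref{sec:cut} introduces cut linearisations and proves the upper bound, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:size} treats the size of derivations, and Section~\ref{sec:concl} concludes. Two geometric lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $I=[0,1]$, $\|x\|$ for the maximum norm and $|x|$ for the Euclidean norm. The \emph{dyadic cubes} are the closed cubes obtained from $I^d$ by repeatedly splitting a cube into $2^d$ equal children.

A real function is \emph{computable} if a machine can approximate its values to any requested accuracy, given approximations of the argument. A computable function is continuous, and its maximum over a closed rational box in its domain can be computed to any accuracy~\cite{Weihrauch}.

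For $s>0$ put $k=\lceil s\rceil-1$. The \emph{Hölder norm} $\|f\|_s$ of $f\in C^k(I^d)$ is the least $\Lambda$ such that, for all $x,y\in I^d$,
\[ |\partial^\nu f(x)|\leq\Lambda\quad(|\nu|\leq k),\qquad
   |\partial^\nu f(x)-\partial^\nu f(y)|\leq\Lambda\|x-y\|^{s-k}\quad(|\nu|=k). \]
Here $|\nu|$ is the order of the multi-index $\nu$. For integer $s$ this norm is finite whenever $f$ is $s$ times continuously differentiable. Let $\dev(f,Q)$ be the infimum of $\max_Q|f-\ell|$ over affine functions $\ell$. For a cube $Q$ of side $r$, Taylor's formula gives
\begin{equation}\label{eq:dev}
 \dev(f,Q)\leq C\|f\|_s\,r^{\min\{s,2\}}.
\end{equation}
The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$ and $s$.

\section{The $\delta$-\ksmt calculus}\label{sec:calculus}

We recall the setting of~\cite{ksmt19,ksmt21}. A formula in \emph{separated linear form} is $F=\Lin_0\land\NLin$ over variables $x_1,\dots,x_n$. Here $\Lin_0$ is a finite set of \emph{linear clauses}, that is, disjunctions of strict or non-strict rational linear inequalities. The set $\NLin$ consists of finitely many constraints $P:f(x)\diamond0$ with $f$ computable and $\diamond\in\{>,\geq\}$. For the other predicates see~\cite[Section~4]{ksmt21}. If $R$ is a conjunction of rational linear inequalities, $x\notin R$ denotes the clause that negates it.

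For rational $\delta>0$ the weakening $P_\delta$ is $f(x)+\delta\diamond0$, and $F_\delta$ is obtained by weakening every $P\in\NLin$. Let $D_P$ be the product of the sets to which the univariate clauses of $\Lin_0$ confine the variables of $P$. The formula is a \emph{bounded instance} if these clauses bound all variables and each $f$ is defined on the closure $\overline{D_P}$. A procedure is \emph{$\delta$-complete} if on each bounded instance it terminates and correctly reports that $F$ is unsatisfiable or that $F_\delta$ is satisfiable.

\paragraph{Transition rules.}
States are triples $(\alpha,\Lin,\NLin)$, where $\alpha$ is a list of assignments of rationals to variables. Initially $\alpha$ is empty and $\Lin=\Lin_0$. We say that $\alpha$ \emph{falsifies} $\Lin$ if some clause of $\Lin$ has all its variables assigned and is false. The rules $(A)$, $(R)$ and $(L)$ require that $\alpha$ does not falsify $\Lin$.
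\begin{description}
\item[$(A)$] Assign a value to a further variable without falsifying $\Lin$.
\item[$(R)$] If every value for an unassigned variable $z$ falsifies $\Lin$, add a \emph{resolvent}: a set of clauses without $z$ that is implied by $\Lin$ and falsified by $\alpha$.
\item[$(B)$] If $\alpha$ falsifies $\Lin$, return to its longest prefix that does not.
\item[$(L)$] If $P\in\NLin$ is false under $\alpha$, add a \emph{linearisation}: a linear clause that is implied by $P$ and false under $\alpha$.
\end{description}
A derivation ends in \UNSAT if the empty assignment falsifies $\Lin$. It may end in \SAT or $\delta$-\SAT if $\alpha$ is total and satisfies $\Lin\land\NLin$ or $\Lin\land\NLin_\delta$, respectively.

The calculus is sound~\cite[Theorem~2]{ksmt21}. As in~\cite[Remark~1]{ksmt21}, the rules $(A),(R),(B)$ are applied by a strategy that terminates on linear problems, such as conflict resolution~\cite{KTV}. Thus a run terminates if it applies $(L)$ finitely often.

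\paragraph{Normalisation.}
The set $\overline{D_P}$ is a finite disjoint union of closed rational boxes. We treat each box separately, drop its constant coordinates, and rescale it to a unit cube. A box that is a single point needs at most one linearisation. Since $\gamma$ is monotone in $d$, this changes our bounds only by a factor depending on $D_P$, $d$ and $s$. In Section~\ref{sec:cut} we therefore assume $\overline{D_P}=I^d$.

\section{Cut linearisations}\label{sec:cut}

Algorithm~\ref{alg:cut} descends through the dyadic cubes containing the conflict. It stops when it certifies that $f$ is negative on the cube, or that $f$ is close to an affine function there. In the second case it excludes the part of the cube on one side of a hyperplane. All approximations in the algorithm are rational.

\begin{algorithm}[t]
\caption{Cut linearisation of $P:f(x)\diamond0$ on $I^d$.}\label{alg:cut}
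\begin{algorithmic}
\Function{LineariseCut$_\delta$}{$f,x,\alpha$}
 \State $a\gets\interp{x}^\alpha$, the point assigned to $x$;\quad $y\gets f(a)$ to within $\delta/8$
 \State \textbf{if} $y>-7\delta/8$ \textbf{then return} \None
 \State $Q\gets I^d$
 \Loop
  \State $m\gets\max_Qf$ to within $\delta/8$
  \State \textbf{if} $m<-\delta/8$ \textbf{then return} $(x\notin Q)$
  \State evaluate $f$ to within $\delta/(16(2d+1))$ at a vertex of $Q$ and its $d$ neighbours
  \State $\ell\gets$ the affine function interpolating these values
  \State $w\gets\max_Q|f-\ell|$ to within $\delta/16$
  \State \textbf{if} $w\leq3\delta/16$ \textbf{then return} $(x\notin Q\ \lor\ \ell(x)>-\delta/2)$
  \State $Q\gets$ a child of $Q$ containing $a$
 \EndLoop
\EndFunction
\end{algorithmic}
\end{algorithm}

The procedure \emph{$\delta$-\ksmt-cut} applies the linear rules until it derives \UNSAT or reaches a total assignment satisfying $\Lin$. In the latter case it calls Algorithm~\ref{alg:cut} on the constraints in $\NLin$. If some call returns a clause, it adds this clause by $(L)$ and continues. If all calls return \None, it ends in $\delta$-\SAT.

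\subsection{Correctness}

\begin{definition}
A dyadic cube $Q$ is \emph{$\eta$-hard} for a function $g$ if $g$ has a zero in $Q$ and $\dev(g,Q)>\eta$. We write $H(g,\eta)$ for the number of $\eta$-hard cubes, of all sizes.
\end{definition}
For continuous $g$ and $\eta>0$ this number is finite, by uniform continuity.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:cut} terminates. If it returns \None, then $\alpha$ satisfies $P_\delta$. Otherwise it returns a linearisation of $P$ with at most $2d+1$ literals. Every run of $\delta$-\ksmt-cut linearises $P$ at most $1+2^dH(g,\eta)$ times, where $g=f+\delta/2$ and $\eta=\delta/(32(d+1))$.
\end{lemma}
\begin{proof}
If \None is returned, then $f(a)>-\delta$. Otherwise $f(a)\leq-3\delta/4$, so $P$ is false at $a$.

We first show that a cube $Q$ failing both tests is $\eta$-hard for $g$. Failure of the first test gives $\max_Qf\geq-\delta/4$. Hence $g$ changes sign on $Q$ and has a zero there. Failure of the second gives $\max_Q|f-\ell|>\delta/8$. An affine function bounded in modulus by $b$ at the $d+1$ interpolation nodes is bounded by $(2d+1)b$ on $Q$. Applying this to the difference between $\ell$ and a best affine approximation of $f$, we obtain
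\[ \delta/8<\max\nolimits_Q|f-\ell|\leq(2d+2)\dev(f,Q)+\delta/16. \]
So $\dev(g,Q)=\dev(f,Q)>\eta$. It follows that the loop stops, either at $I^d$ or at a child of a hard cube.

Next, the clause returned for $Q$ satisfies
\begin{equation}\label{eq:sandwich}
 \{x\in Q:f(x)\leq-3\delta/4\}\ \subseteq\ \{x:\text{the clause is false}\}\ \subseteq\ \{x\in Q:f(x)<0\}.
\end{equation}
After the first test this holds because $f<0$ on $Q$. After the second it holds because $|f-\ell|\leq\delta/4$ on $Q$. Thus the clause is a linearisation.

Any later point $a'$ at which $P$ is linearised satisfies this clause and has $f(a')\leq-3\delta/4$. By~\eqref{eq:sandwich}, $a'\notin Q$. So each cube is returned at most once, which gives the count. \qed
\end{proof}

\subsection{$\delta$-completeness with the optimal bound}

It remains to count hard cubes. We start with functions that are nowhere flat, whose zero sets are no larger than hypersurfaces. The next lemma is a covering version of a phenomenon observed by Yomdin for almost polynomial functions~\cite{Yomdin84}. It is proved in Appendix~\ref{app:tube}.

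\begin{lemma}\label{lem:tube}
Let $\|G\|_s\leq K$, and suppose that $\max_{|\nu|\leq k}|\partial^\nu G(x)|\geq1$ for every $x\in I^d$. Then at most $C\rho^{1-d}$ dyadic cubes of side $\rho$ contain a zero of $G$, where $C$ depends only on $d$, $s$ and $K$.
\end{lemma}

We reduce the general case to this one by a Calderón--Zygmund stopping argument, of the type used by Fefferman and Phong~\cite{FP}.

\begin{lemma}\label{lem:count}
If $\|g\|_s\leq1$, then $H(g,\eta)\leq C\eta^{-\gamma}$ for all $\eta>0$.
\end{lemma}
\begin{proof}
Put $q=\min\{s,2\}$. By the definition of $\gamma$,
\begin{equation}\label{eq:gamma}
 s\gamma\geq d,\qquad q\gamma\geq d-1,\qquad \gamma>0.
\end{equation}
For a dyadic cube $Q=b+rI^d$ define $g_Q(y)=r^{-s}g(b+ry)$ on $I^d$. The derivatives of $g_Q$ of order $k$ have Hölder constant at most $1$. Call $Q$ \emph{flat} if there is a point at which all derivatives of $g_Q$ of orders $0,\dots,k$ have modulus at most $1$. The cube $I^d$ is flat. If $Q$ is flat, Taylor's formula gives $\|g_Q\|_s\leq K_0$ for a constant $K_0=K_0(d,s)$. Each child $Q'$ of $Q$ then has $\|g_{Q'}\|_s\leq2^sK_0$.

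A flat hard cube of side $r$ satisfies $\eta<\max_Q|g|\leq K_0r^s$. Summing over dyadic $r\leq1$ and using~\eqref{eq:gamma}, the number of flat hard cubes is at most
\[ \sum_{r^s>\eta/K_0}r^{-d}\ \leq\sum_{r^s>\eta/K_0}r^{-s\gamma}\ \leq\ C\eta^{-\gamma}. \]

Every other hard cube lies in a maximal non-flat dyadic cube $Q$. Let $r$ be the side of such a $Q$. Its parent is flat and $Q$ is not, so Lemma~\ref{lem:tube} applies to $g_Q$ with $K=2^sK_0$. Hence $Q$ contains at most $C\rho^{1-d}$ hard cubes of side $\rho r$. By~\eqref{eq:dev} applied to $g_Q$, it contains none unless $Cr^s\rho^q>\eta$. Using~\eqref{eq:gamma} again, the number of hard cubes in $Q$ is at most
\[ C\!\!\sum_{\rho^q>\eta/(Cr^s)}\!\!\rho^{1-d}\ \leq\ C\!\!\sum_{\rho^q>\eta/(Cr^s)}\!\!\rho^{-q\gamma}\ \leq\ C\,(r^s/\eta)^\gamma\ \leq\ C\,r^d\eta^{-\gamma}. \]
The maximal non-flat cubes have disjoint interiors, so their volumes $r^d$ add up to at most $1$. \qed
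\end{proof}

\begin{theorem}\label{thm:main}
The procedure $\delta$-\ksmt-cut is $\delta$-complete. Let $P:f(x)\diamond0$ be a constraint on $I^d$ in a bounded instance. For every $s>0$ and every $\Lambda\geq\max\{\|f\|_s,\delta\}$, each run linearises $P$ at most
\[ C(d,s)\,(\Lambda/\delta)^{\max\{d/s,\,(d-1)/2\}} \]
times.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:correct}, each run is a $\delta$-\ksmt derivation with finitely many linearisations. It therefore terminates, and its answer is correct by soundness. For the bound, note that $g=f+\delta/2$ has $\|g\|_s\leq2\Lambda$. Apply Lemma~\ref{lem:count} to $g/(2\Lambda)$ and insert the result in Lemma~\ref{lem:correct}. \qed
\end{proof}

The bound does not depend on the other constraints, on the total number of variables, or on the choices made in the linear rules.

\subsection{Local cut linearisations}

Maximising $f$ over large cubes can be expensive. If a smoothness bound is known, this can be avoided.

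\begin{theorem}\label{thm:local}
Fix $d$ and a rational $s>0$, and let a rational $\Lambda\geq\max\{\|f\|_s,\delta\}$ be given. The bound of Theorem~\ref{thm:main} also holds for a variant of Algorithm~\ref{alg:cut} that uses only $\lceil s\rceil^d$ values of $f$ per call. They are taken to accuracy $\Theta(\delta)$, at distance $O((\delta/\Lambda)^{1/s})$ from $a$. The remaining work is polynomial in the bit sizes of $a$, $\Lambda$ and $\delta$.
\end{theorem}
\begin{proof}
Take a dyadic cube $Q_0\ni a$ of side $r_0$. Evaluate $f$ to within $\delta'$ on a regular grid of $(k+1)^d$ points of $Q_0$, and let $p$ be the interpolating polynomial of degree at most $k$ in each variable. Interpolation reproduces the Taylor polynomials of $f$ of degree $k$, and its operator norm is bounded by a constant. Hence $|f-p|\leq C(\Lambda r_0^s+\delta')$ on $Q_0$. Choose $r_0=\Theta((\delta/\Lambda)^{1/s})$ and $\delta'=\Theta(\delta)$ so that this error is at most $\delta/(32(2d+1))$.

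Start the loop at $Q_0$, and compute all the required approximations from $p$, taking maxima to within $\delta/32$. The proof of Lemma~\ref{lem:correct} applies and gives at most $r_0^{-d}+2^dH(g,\eta)=O((\Lambda/\delta)^\gamma)$ linearisations. By~\eqref{eq:dev} the loop has $O(\log(2\Lambda/\delta))$ rounds. Each round maximises polynomials of fixed degree in a fixed number of variables. This takes polynomial time by bisection and cylindrical algebraic decomposition~\cite{Collins}. \qed
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now allow arbitrary linearisations, with any number of literals, and arbitrary choices in the other rules. For a computable $f$ on $I^d$ consider
\[ F(f,\delta):\qquad x\in I^d\ \land\ f(x)-2\delta\geq0\ \land\ -f(x)-2\delta\geq0. \]
We use a standard obstruction to covering by convex sets; compare~\cite{DNL,LVZ}. A \emph{box linearisation} is one that excludes an axis-parallel box.

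\begin{lemma}\label{lem:fool}
Let $X\subseteq I^d$ be a set on which $f<-2\delta$. Suppose that the segment between any two distinct points of $X$ contains a point with $f>2\delta$. Then every terminating derivation for $F(f,\delta)$ has at least $|X|$ linearisations. For derivations with only box linearisations, the segment may be replaced by the smallest box containing the two points.
\end{lemma}
\begin{proof}
The $\delta$-weakening of $F(f,\delta)$ is unsatisfiable, so the derivation ends in \UNSAT. Resolvents are implied by earlier clauses. Hence the linearisations together exclude all of $I^d$.

For one linearisation, let $R$ be the closure of the part of $I^d$ that it excludes. This set is convex, and it is a box for a box linearisation. Depending on the constraint that was linearised, either $f\leq2\delta$ on $R$ or $f\geq-2\delta$ on $R$. In the first case $R$ contains at most one point of $X$, and in the second it contains none. \qed
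\end{proof}

\begin{theorem}\label{thm:lower}
For all $d\geq1$ and $s>0$ there is $c>0$ with the following property. For all rational $\Lambda$ and $\delta$ with $0<\delta\leq c\Lambda$ there are bounded instances on $I^d$, with two non-linear constraints of Hölder norm at most $\Lambda$, on which every terminating derivation has
\begin{enumerate}
\item at least $c(\Lambda/\delta)^{d/s}$ linearisations, for a trigonometric instance;
\item at least $c(\Lambda/\delta)^{(d-1)/2}$ linearisations, for a quadratic instance;
\item at least $c(\Lambda/\delta)^{d-1}$ linearisations on the same quadratic instance, if it uses only box linearisations.
\end{enumerate}
In particular, the bound of Theorem~\ref{thm:main} is optimal up to a constant factor.
\end{theorem}
\begin{proof}
By scaling we may take $\Lambda=1$. For $\delta\leq1/4$ it is then enough to use $F(f,\delta)$ with $\|f\|_s\leq1/2$.

For item~1 let $f(x)=3\delta\big(1-2\prod_i\sin^2(\pi Nx_i)\big)$. Then $\|f\|_s\leq C\delta N^s$, so we can take an integer $N=\Theta(\delta^{-1/s})$. Divide $I^d$ into $N^d$ equal cubes. We have $f=-3\delta$ at their centres and $f=3\delta$ on their boundaries. Lemma~\ref{lem:fool} applies to the set of centres.

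For items~2 and~3 let $f(x)=(1/2-|x|^2)/(4d)$, which has $\|f\|_s\leq1/2$ for every $s$. Let $\delta\leq1/(24d)$. Consider the points of the sphere $|x|^2=1/2+12d\delta$ whose coordinates are all at least $1/(2\sqrt d)$. They lie in $I^d$ and satisfy $f=-3\delta$. For every $\rho\leq1$ we can select $\Omega(\rho^{1-d})$ of them with pairwise Euclidean distances at least $\rho$. For two such points,
\[ f\Big(\frac{x+y}2\Big)=-3\delta+\frac{|x-y|^2}{16d}. \]
Taking $\rho=9\sqrt{d\delta}$ proves item~2. The coordinatewise minimum $z$ of $x$ and $y$ lies in every box containing them, and
\[ f(z)=-3\delta+\frac1{8d}\sum_i|x_i^2-y_i^2|\geq-3\delta+\frac{|x-y|}{8d^{3/2}}. \]
Taking $\rho=41d^{3/2}\delta$ proves item~3. \qed
\end{proof}

Item~3 applies to both algorithms of~\cite{ksmt21}. On the quadratic instance, full-box linearisations have radius $O(\delta)$, so $\Omega(\delta^{-d})$ of them are needed.

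\begin{remark}
No choice of linearisations makes the calculus complete for unbounded instances. Let $f=x_2-x_1^2$ and $\delta<1/20$, and omit the bounds from $F(f,\delta)$. The proof of Lemma~\ref{lem:fool} applies to the infinite set of points $(i,i^2-3\delta)$, $i\in\mathbb Z$. Hence no derivation terminates.
\end{remark}

\section{The size of derivations}\label{sec:size}

So far we have counted only applications of $(L)$. If each transition has unit cost, the other rules add little.

\begin{remark}
The linear rules can be applied so that a run of $\delta$-\ksmt-cut with $N$ linearisations has $O(n(N+1))$ transitions. If $\alpha$ extends to a solution of $\Lin$, follow that solution by $(A)$. Otherwise apply $(A)$ until $(R)$ is enabled. Learn the clause that excludes just the shortest prefix of $\alpha$ with no extension to a solution. Then either \UNSAT follows, or $(B)$ returns to a prefix that extends. So, for fixed $n$ and $|\NLin|$, the optimal worst-case number of transitions is also $\Theta((\Lambda/\delta)^\gamma)$.
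\end{remark}

This count ignores the work of justifying the resolvents. We now charge for that work, using the arithmetical resolution of~\cite{ksmt19,KTV,MKS}.

Let $C_1,\dots,C_p$ be clauses such that no literal of $C_1$ is an upper bound on $z$ and no literal of $C_p$ is a lower bound on $z$. Their \emph{chain resolvent} is the disjunction of their $z$-free literals and of the following literals. For each $i<p$, each lower bound $z\geq u$ in $C_i$ and each upper bound $z\leq v$ in $C_{i+1}$, take $u\leq v$. The same is done for strict bounds, and the result is strict if either bound is.

The chain resolvent is implied by $C_1,\dots,C_p$. Indeed, suppose these clauses hold and their $z$-free literals are false. Then $C_1$ has a true lower bound, and the last clause with a true lower bound is followed by one with a true upper bound. For clauses of bounded length, the chain resolvent results from $O(p)$ binary resolution inferences.

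\begin{definition}
A derivation is \emph{elementary} if each application of $(R)$ adds one clause, which is implied by a chain resolvent of clauses in $\Lin$. Its \emph{size} is the number of transitions plus the total length of these chains.
\end{definition}

Fix an o-minimal expansion of the real field. We refer to~\cite{vdD} for definability, definable choice and uniform finiteness.

\begin{definition}
A \emph{tame family} is a formula in separated linear form over $x_1,\dots,x_n$ whose linear coefficients and non-linear functions depend definably on a parameter $y$. We require that it contains the clauses $x_i\geq0$ and $x_i\leq1$ for all $i$, and that its functions have a common Lipschitz constant $\Lambda$ on $I^n$. Its \emph{instances} are the members with rational linear coefficients and computable functions.
\end{definition}

For example, take a formula on $I^n$ built from polynomials, $\exp$, $\sin$, $\min$ and $\max$, and let its constants vary in a compact box. In this section constants may depend on the family, but not on $y$ or $\delta$.

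\subsection{Simplicial decompositions}

We guide the run by a cylindrical decomposition whose cells are simplices.

\begin{definition}
The \emph{simplicial decomposition} $T_0$ of $I^0$ has one cell. A simplicial decomposition $T_j$ of $I^j$ is obtained from one, $T_{j-1}$, of $I^{j-1}$ as follows. For each cell $S\in T_{j-1}$ choose affine functions $0=h_0<\dots<h_p=1$ on $S$, such that consecutive functions differ at exactly one vertex of $S$. The cells above $S$ are the graphs of these functions and the open bands between consecutive graphs.
\end{definition}

The cells are relatively open simplices that partition $I^j$. They need not meet face to face. If its vertices are rational, a cell of $T_j$ is described by $2j$ rational inequalities, two for each coordinate.

We call $T_n$ \emph{$\delta$-adapted} to an instance if the following hold:
\begin{itemize}
\item all vertices are rational;
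\item for each literal of $\Lin_0$, its linear term has constant sign on each cell;
\item for each non-linear function $f$ and each cell $S$, we have $f<0$ on $\overline S$ or $f>-\delta$ on $\overline S$.
\end{itemize}

\begin{lemma}\label{lem:run}
A $\delta$-adapted decomposition $T_n$ yields a strategy all of whose runs terminate, are elementary, have size $O(n|T_n|)$, and learn only clauses with at most $2n$ literals.
\end{lemma}
\begin{proof}
Assign the variables in the order $x_1,\dots,x_n$, with arbitrary admissible values. Suppose $\alpha$ does not falsify $\Lin$ and assigns the point $a\in I^j$. Let $S\in T_j$ be the cell containing $a$, and let $C_S$ be the clause $(x_1,\dots,x_j)\notin S$. For $j=0$ this is the empty clause. All learned clauses will have this form.

Let $j=n$. If some non-linear function is negative on $\overline S$, add $C_S$ by $(L)$. Otherwise all of them exceed $-\delta$ at $a$, and we end in $\delta$-\SAT.

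Let $j<n$ and $z=x_{j+1}$. Apply $(A)$ to $z$ if possible, and otherwise add $C_S$ by $(R)$. We show that the latter step is elementary. Each cell $S'$ above $S$ contains a rational point over $a$, and some clause of $\Lin$ is false there. If this clause was learned, it is $C_{S'}$, because cells are disjoint and $\alpha$ does not falsify $\Lin$. If it belongs to $\Lin_0$, it is false on all of $S'$ by adaptedness. Choose one such clause for each $S'$, order them from bottom to top, and put $z\geq0$ first and $z\leq1$ last. Call the result $C_1,\dots,C_p$.

For every $b\in S$, the line over $b$ is partitioned into non-empty intervals $J_1<\dots<J_p$ such that $C_i$ is false on $J_i$. So all $z$-free literals are false at $b$. A lower bound in $C_i$ is false on $J_1\cup\dots\cup J_i$, and an upper bound in $C_{i+1}$ is false on the rest of the line. No $z$ satisfies both, so their combination is false at $b$. Thus the chain resolvent is false on $S$, which means that it implies $C_S$.

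Let $M=\sum_j|T_j|\leq(n+1)|T_n|$. Each $C_S$ is learned at most once. It is followed by \UNSAT or by a backjump that removes exactly one assignment. Hence there are at most $3M+n+1$ transitions, and the chains have total length at most $3M$. \qed
\end{proof}

We construct decompositions with the usual staircase triangulation of a prism, which we call \emph{raising}. Let $S\in T_{j-1}$, and suppose each vertex $v$ of $S$ is given heights $0=z_0(v)\leq\dots\leq z_p(v)=1$. Start with the affine function $0$. For $i=1,\dots,p$, raise its values from $z_{i-1}(v)$ to $z_i(v)$, one vertex at a time, omitting moves of length zero. This gives at most $2jp+1$ cells above $S$. For each of them there is an $i$ such that all its vertices are among the points
\begin{equation}\label{eq:raise}
 (v,z_{i-1}(v)),\quad(v,z_i(v))\qquad(v\text{ a vertex of }S).
\end{equation}

\subsection{Small adapted decompositions}

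We need the following form of the Yomdin--Gromov lemma. A \emph{basic cell} in $\R^j$ is a product of factors $(0,1)$ and $\{0\}$. A continuous map $\varphi$ from a basic cell to $\R^j$ is \emph{cellular} if each $\varphi_i$ depends only on $t_1,\dots,t_i$ and is strictly increasing in $t_i$.

\begin{proposition}[Binyamini and Novikov~\cite{BN}]\label{prop:yg}
Let $X\subset\R^j$ and $G:X\to\R^M$ be bounded and definable, and let $r\geq1$ be an integer. Then $X$ is the union of the images of finitely many definable cellular maps $\varphi_\iota$, such that the maps $\Phi_\iota=(\varphi_\iota,G\circ\varphi_\iota)$ are $C^r$ with bounded derivatives up to order $r$.
\end{proposition}

This statement is uniform in uniformly bounded definable families. To see this, map the parameters definably and injectively into a bounded set and list them as the first coordinates. Fixing them leaves cellular charts of the fibre. These depend definably on the parameters, and their number and derivatives are bounded independently of the parameters. We regard each $\Phi_\iota$ as a map on $(0,1)^j$ that ignores the coordinates of the factors $\{0\}$. It is Lipschitz, and we extend it continuously to $I^j$.

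Yomdin used such charts to approximate semialgebraic sets by polynomial patches~\cite{Yomdin14}, and cylindrical parametrisations are studied in~\cite{NZ}. We need a piecewise linear counterpart, which is proved in Appendix~\ref{app:lift}.

\begin{lemma}\label{lem:lift}
Let $\Gamma_y\subset I^j\times\R^M$ be a uniformly bounded definable family of compact sets, each projecting onto $I^j$. There is a constant $K$ such that for all $y$ and $0<\rho\leq1$ some simplicial decomposition of $I^j$ with at most $K\rho^{-j}$ cells has the following property. For each cell, its vertices $v$ can be lifted to points $(v,w_v)\in\Gamma_y$ with pairwise distances at most $\rho$.
\end{lemma}

\begin{lemma}\label{lem:adapted}
For every tame family there is a constant $K$ such that, for $0<\delta\leq1$, each instance has a $\delta$-adapted decomposition with at most $K\delta^{-(n-1)/2}$ cells.
\end{lemma}
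\begin{proof}
Treat $\delta$ as a further parameter. Let $\mathcal G$ consist of the linear terms of $\Lin_0$ and the functions $f+\delta/2$, for all non-linear functions $f$. By uniform finiteness and continuity there are definable functions $0=\xi_0\leq\dots\leq\xi_p=1$ on $I^{n-1}$, with $p$ independent of the parameters, such that each $g\in\mathcal G$ is non-negative or non-positive on each segment $\{x'\}\times[\xi_{i-1}(x'),\xi_i(x')]$. Let a definable vector $\sigma(x')$ with entries $\pm1$ record these alternatives.

Apply Proposition~\ref{prop:yg} with $r=2$ to $(\xi,\sigma)$. The vector $\sigma$ is constant on each chart. Let $\zeta_{\iota,i}$ be the extension of $\xi_i\circ\varphi_\iota$ to $I^{n-1}$. By continuity, each $g\in\mathcal G$ is non-negative or non-positive on the whole set
\[ X_{\iota,i}=\{(\varphi_\iota(t),z):t\in I^{n-1},\ \zeta_{\iota,i-1}(t)\leq z\leq\zeta_{\iota,i}(t)\}. \]
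Apply Lemma~\ref{lem:lift}, with $\rho\leq1/2$, to the set of triples $(\varphi_\iota(t),\iota,t)$. The labels $\iota$ are integers, so the vertices $v$ of a cell $S$ all receive the same label. Thus $v=\varphi_\iota(t_v)$, with the points $t_v$ within $\rho$ of each other. Raise $S$ with the heights $z_i(v)=\zeta_{\iota,i}(t_v)$. Doing this for all $S$ gives a decomposition of $I^n$ with $O(\rho^{1-n})$ cells.

By~\eqref{eq:raise}, the vertices of a cell $S'$ above $S$ lie in a single set $X_{\iota,i}$. So no linear term takes opposite signs at these vertices, and each linear term has constant sign on $S'$. A point of $\overline{S'}$ has the form $(\sum\lambda_vv,z)$ with convex weights $\lambda_v$ and
\[ \sum\lambda_v\zeta_{\iota,i-1}(t_v)\leq z\leq\sum\lambda_v\zeta_{\iota,i}(t_v). \]
The charts have bounded second derivatives. Taylor's formula, extended to the boundary by continuity, gives
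\[ \Big\|\sum\lambda_v\Phi_\iota(t_v)-\Phi_\iota\Big(\sum\lambda_vt_v\Big)\Big\|\leq C\rho^2. \]
Hence $\overline{S'}$ lies within distance $C\rho^2$ of $X_{\iota,i}$. Choose $\rho=\Theta(\sqrt\delta)$ with $C\Lambda\rho^2\leq\delta/4$. Then each non-linear function satisfies $f\leq-\delta/4$ on $\overline{S'}$ or $f\geq-3\delta/4$ on $\overline{S'}$.

It remains to make the vertices rational. The decomposition is determined by the finitely many numbers $h_i(v)$ at all levels, and every vertex coordinate is one of them. Keep the order relations among these numbers, $0$ and $1$, and keep the sign of every linear term at every vertex. These conditions are rational linear equations and strict inequalities, so they have rational solutions arbitrarily close to the given one. Every solution is again a simplicial decomposition, with linear terms of constant sign on its cells. A sufficiently close rational solution is $\delta$-adapted. \qed
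\end{proof}

\begin{theorem}\label{thm:size}
For every tame family in $n$ variables there is a $\delta$-\ksmt procedure that is $\delta$-complete on its instances and has the following property. For $\delta\leq1$, all its runs are elementary, have size $O(\delta^{-(n-1)/2})$, and learn only clauses with at most $2n$ literals. This order of growth is optimal, already for a family of quadratic constraints.
\end{theorem}
\begin{proof}
Let $K$ be the constant of Lemma~\ref{lem:adapted}. Enumerate the rational simplicial decompositions with at most $K\delta^{-(n-1)/2}$ cells. Being $\delta$-adapted is semi-decidable, since the non-linear conditions are strict inequalities on compact rational simplices. Running the tests in parallel finds an adapted decomposition, together with a certified inequality $f<0$ or $f>-\delta$ for each function and cell. Follow the strategy of Lemma~\ref{lem:run}, using these inequalities to choose between $(L)$ and $\delta$-\SAT.

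The quadratic instances of Theorem~\ref{thm:lower}, with $d=n$, form a tame family with parameter $\delta$. They need $\Omega(\delta^{-(n-1)/2})$ linearisations, which proves optimality. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

We strengthened the $\delta$-completeness theorem for \ksmt to a bound on the number of linearisations that is optimal for every arity and every degree of smoothness. One half-space per dyadic cube is enough to attain it. For tame families we also obtained the optimal size of the whole derivation.

These bounds describe the dependence on $\delta$ in fixed dimension, for the formula as given. Introducing auxiliary variables can change both $d$ and $n$. Theorem~\ref{thm:size} does not bound the time needed to find the guiding decomposition. We leave open the optimal size of elementary derivations for general $C^s$ functions.

\appendix
\section{Proofs}

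\subsection{Proof of Lemma~\ref{lem:tube}}\label{app:tube}

We first need an estimate in one variable.

\begin{lemma}\label{lem:line}
Let $j\geq1$ and $u\in C^j([-D,D])$ with $0<\kappa\leq|u^{(j)}|\leq K$. If neither $u$ nor $u'$ has a zero, then
\[ D^j\leq C|u(0)|\qquad\text{and}\qquad D^i|u^{(i)}(0)|\leq C|u(0)|\quad(i<j), \]
where $C$ depends only on $j$, $\kappa$ and $K$.
\end{lemma}
\begin{proof}
Since $|u|$ is monotone, $|u|\leq|u(0)|$ on one of the intervals $[-D,0]$ and $[0,D]$. Call it $J$. The $j$-th finite difference of $u$ over $J$ with step $D/j$ has modulus at most $2^j|u(0)|$. By the mean value theorem its modulus is at least $\kappa(D/j)^j$. This proves the first inequality.

The Taylor polynomial of $u$ at $0$ of degree $j-1$ is now bounded on $J$ by $|u(0)|+KD^j\leq C|u(0)|$. Rescale $J$ to unit length. The second inequality follows because all norms on the polynomials of degree less than $j$ are equivalent. \qed
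\end{proof}

\begin{proof}[of Lemma~\ref{lem:tube}]
All constants in this proof depend only on $d$, $s$ and $K$. The derivatives of $G$ up to order $k$ have a modulus of continuity that also depends only on these data. Let $\rho_0$ be a small dyadic constant. It suffices to treat $\rho\leq\rho_0$ and to count inside one dyadic cube $Q_0$ of side $\rho_0$. Choose $x_0\in Q_0$ and a partial derivative, of order $j\leq k$, with modulus at least $1$ at $x_0$. If $j=0$ and $\rho_0$ is small enough, $G$ has no zero in $Q_0$. So let $j\geq1$.

\emph{Choice of directions.} Write $\partial_e$ for the derivative along a vector $e$. The homogeneous polynomial $e\mapsto\partial_e^jG(x_0)$ has a coefficient of modulus at least $1$. Hence it has modulus at least $2\kappa$ at some $e_0$ with $\|e_0\|=1$, where $\kappa>0$ is a constant. Put $E=e_0+\theta\{0,\dots,k\}^d$. If the constants $\theta$ and $\rho_0$ are small enough, then
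\[ \tfrac12\leq\|e\|\leq2\quad\text{and}\quad\kappa\leq|\partial_e^jG(x)|\leq C\qquad(e\in E,\ x\in Q_0). \]
By interpolation on the grid $E$, the coefficients of a polynomial of degree at most $k$ are bounded by a constant times its largest modulus on $E$. In particular,
\begin{equation}\label{eq:norming}
 |\partial^\nu G(x)|\leq C\max_{e\in E}|\partial_e^{|\nu|}G(x)|\qquad(|\nu|\leq k).
\end{equation}

\emph{An exceptional set.} For $e\in E$ let $Z_e$ consist of the zeros of $G$ and of $\partial_eG$ in $Q_0$, together with the facets of $Q_0$ that are not parallel to $e$. This set is compact. By Rolle's theorem, each line parallel to $e$ meets it in at most $j+(j-1)+2$ points. By Fubini's theorem, for every $D>0$ the compact set
\[ W=\bigcup_{e\in E}\big(Z_e+[-D,D]\,e\big) \]
has volume at most $CD$.

\emph{Points outside $W$ are far from zeros.} Let $x\in Q_0\setminus W$. For each $e\in E$ the segment $x+[-D,D]e$ avoids $Z_e$, and therefore stays in $Q_0$. Apply Lemma~\ref{lem:line} to $u(t)=G(x+te)$ and use~\eqref{eq:norming}. We get $D^j\leq C|G(x)|$ and $D^{|\nu|}|\partial^\nu G(x)|\leq C|G(x)|$ for $|\nu|<j$. For $y\in Q_0$, Taylor's formula with remainder $O(\|y-x\|^j)$ now yields
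\[ |G(y)-G(x)|\leq C|G(x)|\sum_{i=1}^j\big(\|y-x\|/D\big)^i. \]
Take $D=M\rho$ for a large constant $M$. If $\|y-x\|\leq\rho$, the right-hand side is less than $|G(x)|$, so $G(y)\neq0$.

Consequently, every dyadic cube of side $\rho$ in $Q_0$ that contains a zero of $G$ lies entirely in $W$. Comparing volumes, there are at most $CM\rho/\rho^d$ such cubes. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

\begin{proof}
We use induction on $j$, for all families at once. The case $j=0$ is trivial. Let $j\geq1$. We omit $y$ from the notation. All constants below are independent of it.

By definable choice there is a definable map $G$ on $I^j$ whose graph lies in $\Gamma$. Proposition~\ref{prop:yg} with $r=1$ gives at most $p$ charts $\Phi_\iota=(\varphi_\iota,G\circ\varphi_\iota)$ with a common Lipschitz constant $L\geq1$. Their extensions map $I^j$ into $\Gamma$, because $\Gamma$ is closed. For $t\in I^{j-1}$ and $u\in I$ write
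\[ \varphi_\iota(t,u)=(\psi_\iota(t),\chi_\iota(t,u)). \]
The function $\chi_\iota$ is non-decreasing in $u$.

A \emph{route} over $x'\in I^{j-1}$ is a sequence $(\iota_i,t_i,a_i,b_i)_{i=1}^p$, with $\psi_{\iota_i}(t_i)=x'$ and $0\leq a_i\leq b_i\leq1$, such that the intervals
\[ [\chi_{\iota_i}(t_i,a_i),\ \chi_{\iota_i}(t_i,b_i)],\qquad i=1,\dots,p, \]
lie end to end, starting at $0$ and finishing at $1$.

A route exists over every $x'$. Indeed, each $\psi_\iota$ is injective on its original basic cell, and the original charts cover $\{x'\}\times I$. Hence $I$ is covered by at most $p$ closed intervals $\chi_\iota(t,I)$ with $\psi_\iota(t)=x'$. Order a minimal subcover, shorten its intervals so that they lie end to end, and pad with intervals of length zero. Suitable $a_i\leq b_i$ exist by continuity and monotonicity.

The pairs of a point $x'$ and a route over it thus form a compact set projecting onto $I^{j-1}$. These sets are a uniformly bounded definable family. Apply the induction hypothesis to it with $\rho'=\rho/(2L)<1$. This gives a decomposition of $I^{j-1}$ with $O(\rho^{1-j})$ cells. For each cell $S$ it gives routes over the vertices $v$ of $S$ that are within $\rho'$ of each other. Their integer labels must coincide, so we can write them as $(\iota_i,t_i(v),a_i(v),b_i(v))_i$.

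Let $N=\lceil1/\rho'\rceil$ and
\[ u_{i,l}(v)=(1-l/N)\,a_i(v)+(l/N)\,b_i(v),\qquad l=0,\dots,N. \]
In lexicographic order of $(i,l)$, the heights $\chi_{\iota_i}(t_i(v),u_{i,l}(v))$ increase weakly from $0$ to $1$. The heights for $(i,N)$ and $(i+1,0)$ agree, and we identify them. Raising $S$ with these heights gives at most $2jpN+1$ cells above $S$, and hence $O(\rho^{-j})$ cells in total.

By~\eqref{eq:raise}, for each new cell there are $i$ and $l$ such that all its vertices have the form $\varphi_{\iota_i}(t_i(v),u_{i,l'}(v))$ with $l'\in\{l-1,l\}$. These arguments are within $2\rho'$ of each other. Their images under $\Phi_{\iota_i}$ are lifts of the vertices to $\Gamma$, with pairwise distances at most $2L\rho'=\rho$. \qed
\end{proof}

\end{document}
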